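\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\St}{\mathscr{X}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Ko}{\mathsf{K}}
\newcommand{\eu}{\mathsf{eu}}
\renewcommand{\H}{\mathsf{H}}
\renewcommand{\SS}{\mathrm{SS}}
\renewcommand{\o}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
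\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{introopen}{Theorems~\ref{thm:length} and~\ref{thm:open}}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introreg}{Theorem~\ref{thm:regular}}
\numberwithin{equation}{section}

\begin{document}

\title[Holonomic modules for arbitrary parameters]{Holonomic and regular holonomic modules over Cherednik algebras with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pull-back and push-forward along melys morphisms preserve holonomic modules over sheaves of Cherednik algebras, for every parameter and every twist. This removes the genericity and local triviality hypotheses from a theorem of Bellamy, Etingof and Thompson. The main new ingredient is a test for holonomicity on the generic fibre of an invariant function.

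We then prove their conjecture that these functors, and duality, preserve regular singularities. Here the twist is trivial or, more generally, glued from logarithmic forms.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $W$ be a finite group acting on a smooth variety $X$ over an algebraically closed field $\kk$ of characteristic zero. Etingof \cite{Et} constructed a family of deformations $\sH_{\omega,\bc}(X,W)$ of $\dd_X \rtimes W$, the sheaves of Cherednik algebras. They depend on a twist $\omega$ and on an invariant function $\bc$ on the set of reflections. Following Losev \cite{Lo}, a coherent module is called holonomic if its singular support is isotropic. The functorial theory of these modules was begun by Thompson \cite{Th} and developed by Bellamy, Etingof and Thompson \cite{BET}, under restrictions on both $\omega$ and $\bc$. In this article we remove those restrictions and treat regular singularities.

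\subsection{Melys morphisms}

A reflection is a pair $(w,Z)$, where $Z$ is a codimension one component of $X^w$. An equivariant morphism $\varphi \colon Y \to X$ is \emph{$\bc$-melys} if $\varphi^{-1}(Z) \subset Y^w$ whenever $\bc(w,Z) \neq 0$. For such morphisms, functors $\varphi^!$ and $\varphi_+$ are defined in \cite{BET} from an action of $\sH_{\varphi^*\omega,\varphi^*\bc}(Y,W)$ on $\varphi^*\sH_{\omega,\bc}(X,W)$. We call such an action a \emph{transfer structure} (Definition~\ref{defn:transfer}).

There is a canonical transfer structure if no component of $Y$ maps into a hypersurface $Z$ with $\bc(w,Z) \neq 0$. Otherwise a choice is involved, which can always be made locally on $Y$ but may be obstructed globally; see Lemma~\ref{lem:transfer} and Example~\ref{ex:obstruction}. Our results on holonomicity hold for every choice, so they apply whenever the functors are defined.

\subsection{Open embeddings}

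The results of \cite{BET} rest on two properties of holonomic modules: finite length, and the existence of holonomic extensions from open sets. These are proved there when $\omega$ is Zariski locally trivial and $\bc$ satisfies a condition at each point of $X$. The condition asks that $\bc$ be spherical on those irreducible factors of the local reflection group that are of type $G(m,p,n)$, with $n \neq 2$ if $p > 1$, and regular on all other factors. We need neither hypothesis.

\begin{introopen}
For all $(\omega,\bc)$, holonomic $\sH_{\omega,\bc}(X,W)$-modules have finite length, and push-forward along any $W$-stable open embedding preserves holonomicity.
\end{introopen}

The first version of \cite{BET} claimed this for all $\bc$, using the generalized Bernstein inequality of \cite{Lo}. As the current version explains, the proof of that inequality has a gap, and the general case is left as an expectation. It is also reported in \cite{BET} that Losev has a proof of finite length for all parameters. We have not seen it, and claim no priority for that part of the statement. We neither use nor reprove the inequality.

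For special $\bc$, holonomicity cannot be read off from the dimension of the singular support, because a component may lie in a small symplectic leaf. We therefore argue by induction on $\dim X$. If $t$ is an invariant function, we show that a coherent module is holonomic away from finitely many fibres of $t$ exactly when its restriction to the generic fibre is holonomic (Proposition~\ref{prop:fibre}). The key point is that a derivation of a holonomic module always has order at most one (Theorem~\ref{thm:order}).

\subsection{Preservation of holonomicity}

The following extends \cite[Theorem~1.3]{BET} to the whole parameter space.

\begin{intromain}
Let $(\omega,\bc)$ be arbitrary and let $\varphi$ be a $\bc$-melys morphism, with any transfer structure. Then $\varphi^!$ and $\varphi_+$ preserve complexes with holonomic cohomology.
\end{intromain}

The proof does not factorize $\varphi$. Instead we characterize holonomic complexes by their restrictions to the strata, where they become $\dd$-modules. It also shows that Ext-groups between holonomic modules are finite-dimensional for all $(\omega,\bc)$.

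\subsection{Regular holonomic modules}

Let $\kk = \C$. In \cite[\S 7.4]{BET} a holonomic module is called regular if its derived restrictions to all strata are regular, and it is conjectured that all the standard functors preserve this property. The automorphisms $\partial \mapsto \partial + \partial(f)$ of $\dd$ do not preserve regularity, so for twisted modules the definition requires a choice of local trivializations. We assume that these differ by logarithmic forms. This covers $\omega = 0$ and all complex linear combinations of classes of equivariant line bundles; we do not define regularity for other twists. For the same reason we take transfer structures to be logarithmic, as the canonical ones are.

\begin{introreg}
For every $\bc$, the functors $\varphi^!$, $\varphi_+$, $\varphi^+$, $\varphi_!$ and $\D$ preserve complexes with regular holonomic cohomology. Subquotients of regular holonomic modules are regular.
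\end{introreg}

The difficult case is duality. We handle it with a functor to ordinary $\dd$-modules on the quotient by a local reflection group. This functor detects regularity along the deepest stratum and commutes with extension by zero.

\subsection{Notation}

Complexes are bounded, with quasi-coherent cohomology. A complex is called holonomic if its cohomology is. A thick subcategory is a triangulated subcategory closed under direct summands. Our reference for $\dd$-modules is \cite{HTT}.

\section{Sheaves of Cherednik algebras}

In this section we fix conventions and recall the local structure of the algebras.

\subsection{Conventions}

We follow \cite[\S 2]{BET}. The variety $X$ is separated and covered by $W$-stable affine open sets, and the action need not be effective. We treat the $W$-orbits of connected components one at a time. The twist $\omega$ is given by an equivariant Picard algebroid $\mc{P}_\omega$, with sheaf of twisted differential operators $\dd_\omega$. Put $\bc'(w,Z) = 2\bc(w,Z)/(1-\lambda_{w,Z})$, where $\lambda_{w,Z}$ is the eigenvalue of $w$ on the conormal bundle of $Z$.

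A $W$-stable affine open set is \emph{good} if every reflection hypersurface $Z$ has an equation $f_Z$ on it. On such a set, $\sH = \sH_{\omega,\bc}(X,W)$ is generated by $\mc{O} \rtimes W$ and the Dunkl operators
\[
D_v = v + \sum_{(w,Z)} \bc'(w,Z) \frac{v(f_Z)}{f_Z}(w-1), \qquad v \in \mc{P}_\omega.
\]
These are $\mc{O}$-linear in $v$. For affine $X$ we write $\H$ for the global sections of $\sH$. The order filtration $\mc{F}$ satisfies $\gr \H = \mc{O}(T^*X) \rtimes W$ by \cite{Et}. Thus $\H$ is Noetherian, of finite global dimension, and projective over $\mc{O}(X)$ on both sides. An invariant $v$ is tangent to every $Z$, so it lies in $\mc{F}_1$.

The opposite of $\sH$ is again a sheaf of Cherednik algebras \cite[Lemma~4.1]{Th}. Statements about left modules therefore apply to right modules. The duality $\D M = R\mc{H}om_{\sH}(M,\sH)[\dim X]$ exchanges the two sides and preserves singular support.

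For a $W$-stable open embedding $j$ we write $j^!$ for restriction and $j_+ = Rj_*$. If $Y$ is the closed complement, there is a triangle
\begin{equation}\label{eq:triangle}
R\Gamma_Y M \to M \to j_+ j^! M \to.
\end{equation}

\subsection{Singular support}

We regard the singular support $\SS(M)$ as a subset of $T^*X$. A coherent module is holonomic if and only if $\SS(M)$ is isotropic \cite[\S 2]{BET}. Subvarieties of isotropic varieties are isotropic \cite[Proposition~1.3.30]{CG}.

Let $\Lambda \subset T^*X$ be irreducible, with generic stabilizer $\Gamma$. We write $\mc{L}(\Lambda)$ for the component of $(T^*X)^\Gamma = T^*(X^\Gamma)$ containing $\Lambda$. It is symplectic, and a dense open subset of it is \'etale over a symplectic leaf of $T^*X/W$. All leaves arise in this way.

We use Gabber's theorem \cite{Ga} in the following form. Let a positively filtered $\mathbb{Q}$-algebra have commutative Noetherian associated graded ring, and let $M$ be a module with a good filtration. Then the minimal primes of $\gr M$ are closed under the Poisson bracket. Since $\gr \H$ is not commutative, we modify the filtration.

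\begin{lem}\label{lem:comm}
Let $X$ be affine, and let $\mc{C}_i \subset \mc{F}_i$ consist of the elements whose degree $i$ symbol lies in $C = \mc{O}(T^*X)^W$. Then $\gr_{\mc{C}} \H$ is commutative and Noetherian, and its reduced quotient is the Poisson algebra $C$. The filtrations $\mc{C}$ and $\mc{F}$ define the same singular supports in $T^*X/W$.

Consequently, each component $\Lambda$ of the singular support of a coherent module is coisotropic in $\mc{L}(\Lambda)$.
\end{lem}

\begin{proof}
Let $a \in \mc{C}_i$ and $b \in \mc{C}_j$. Their symbols are central, so $[a,b] \in \mc{F}_{i+j-1}$, and the symbol of $[a,b]$ depends only on those of $a$ and $b$. Away from the reflection hypersurfaces we may compute it using invariant differential operators. It is therefore the Poisson bracket, which lies in $C$. Hence $\gr_{\mc{C}} \H$ is commutative.

The kernel of $\gr_{\mc{C}} \H \to C$ is $\bigoplus_i \mc{F}_{i-1}/\mc{C}_{i-1} \cong (\gr_{\mc{F}} \H)/C$. It has square zero and is finite over $C$. An $\mc{F}$-good filtration on $M$ is also $\mc{C}$-good, and $\gr_{\mc{C}} \H$ acts on $\gr M$ through $C$. The last claim now follows from Gabber's theorem.
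\end{proof}

\subsection{Parallelizable subsets}\label{sec:parallel}

The \emph{strata} of $X$ are the $W$-saturations of the connected components of the loci with a given stabilizer. Adapting \cite[\S 8]{BET}, we call a smooth connected affine locally closed subvariety $S$ \emph{parallelizable} if:
\begin{enumerate}
\item[(a)] all its points have the same stabilizer $G$;
\item[(b)] its normal bundle is equivariantly $S \times \h$, for a $G$-module $\h$;
\item[(c)] its $W$-translates are equal or disjoint, and $WS$ is closed in a good open set $U$.
\end{enumerate}
Every irreducible subvariety has a dense parallelizable open subset. Every stratum is covered by parallelizable open subsets.

Let $\widehat{\mc{O}}$ be the completion of $\mc{O}(U)$ along $WS$, let $\epsilon \in \widehat{\mc{O}}$ be the idempotent belonging to $S$, and set $\widehat{\H} = \widehat{\mc{O}} \o_{\mc{O}(U)} \H(U)$. Write $\H_\bc$ for the rational Cherednik algebra of $(\h,G)$, and put
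\[
\A = \dd_\omega(S) \o \H_\bc, \qquad \widehat{\A} = \mc{O}(S)[\![\h]\!] \o_{\mc{O}(S \times \h)} \A.
\]
There is a $G$-equivariant isomorphism between the formal neighbourhoods of $S$ in $X$ and in $S \times \h$. We call it a \emph{splitting}. It gives a filtered embedding $\widehat{\A} \subset \epsilon \widehat{\H} \epsilon$ such that
\begin{equation}\label{eq:free}
\epsilon \widehat{\H} = \bigoplus_{w \in G \backslash W} \widehat{\A} w, \qquad \widehat{\H} \epsilon = \bigoplus_{w \in W/G} w \widehat{\A}.
\end{equation}
This is the Bezrukavnikov--Etingof isomorphism \cite{BE}, in the form given in \cite[\S 2]{Wi}. No hypothesis on $\omega$ is needed. Indeed, on the formal neighbourhood $\omega$ is given by a closed invariant two-form. Contraction with the Euler field of $\h$ shows that this form differs from the pull-back of its restriction to $S$ by $d\alpha$, with $\alpha$ invariant and vanishing on $S$.

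The exact functors
\[
M \mapsto M_S = \epsilon \widehat{\H} \o_{\H(U)} M(U), \qquad N \mapsto \Ind N = \widehat{\H} \epsilon \o_{\A} N
\]
relate $\sH$-modules and $\A$-modules. Completion does not change modules supported on $WS$, or on $S \times 0$. On such modules the functors preserve and reflect holonomicity, since the splitting identifies the singular supports along $S$. By flat base change, $\Ind$ commutes with $\D$ on coherent complexes supported on $S \times 0$.

If $M$ is a complex on $U$ supported on $WS$, then
\begin{equation}\label{eq:summand}
M \text{ is a direct summand of } \Ind M_S.
\end{equation}
To see this, consider $\sum_{w \in W/G} w\epsilon \o \epsilon w^{-1}$ in $\widehat{\H}\epsilon \o_{\widehat{\A}} \epsilon\widehat{\H}$. It is the canonical element of the dual free modules \eqref{eq:free}, so it commutes with $\widehat{\H}$. Multiplication sends it to a positive integer.

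Finally, let $\mc{O}_\bc$ be the category of finitely generated $\H_\bc$-modules on which $\h^*$ is locally nilpotent. By \cite[\S 2]{GGOR}, it has a projective generator, and its objects have finite length and are finite over $\kk[\h^*]$. They are graded by the generalized eigenspaces $N_a$ of the Euler element $\eu$. We normalize $\eu$ so that $\h$ has weight $1$ and $\h^*$ has weight $-1$. For $\lambda \in \Irr G$, the standard module $\Delta(\lambda) = \H_\bc \o_{\kk[\h] \rtimes G} \lambda$ has lowest weight space $\lambda$, of weight $\bc_\lambda$.

\section{Generic fibres}

In this section we show that holonomicity can be tested on the generic fibre of an invariant function.

\subsection{The order of a derivation}

The first step of the next proof is a version of the standard argument for rationality of slopes of $\dd$-modules; compare \cite{La,ACG}.

\begin{thm}\label{thm:order}
Let $R$ be the Cherednik algebra of an affine $W$-variety over an algebraically closed field $\K$ of characteristic zero. Let $\delta$ be a derivation of $R$, not necessarily $\K$-linear, with $\delta(\mc{C}_i) \subset \mc{C}_i$ for all $i$. Let $A = R[\partial;\delta]$ be the Ore extension. If an $A$-module $M$ is holonomic over $R$, then each $m \in M$ satisfies a relation
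\begin{equation}\label{eq:relation}
\partial^n m = \sum_{j<n} r_j \partial^j m
\end{equation}
with $r_j \in \mc{C}_{n-j}$.
\end{thm}

\begin{proof}
Assume $m \neq 0$, and let $I \subset A$ be its annihilator. Call a real number $a \geq 1$ \emph{admissible} if there is a relation \eqref{eq:relation} with $r_j \in \mc{C}_{\lfloor a(n-j) \rfloor}$. Admissible numbers exist because $M$ is Noetherian over $R$. Let $a$ be their infimum.

\medskip
\noindent\textit{Step 1: $a$ is admissible.} Choose a $\mathbb{Q}$-linear splitting $R = \bigoplus R^i$ of the filtration $\mc{C}$, so that $A = \bigoplus R^i \partial^j$. For $b \geq 1$, order the pairs $(i,j)$ by $i+bj$, breaking ties by $j$. This is a well-ordering. It defines a filtration of $A$ whose associated graded ring is $(\gr_{\mc{C}} R)[\eta]$, independently of $b$. Let $I_b$ be the ideal of initial terms of $I$. Then $b$ is admissible if and only if $I_b$ contains a power of $\eta$.

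The ideal $I_a$ is generated by the initial terms of finitely many elements of $I$. These initial terms do not change when $a$ is replaced by a slightly larger $b$. Hence $I_a \subset I_b$ for such $b$. By induction along the well-ordering, any bigraded complement to $I_b$, viewed in $\bigoplus R^i\partial^j$, is a complement to $I$ in $A$. The same holds for $I_a$. One complement to $I$ cannot properly contain another, so $I_a = I_b$. Since $b$ is admissible, so is $a$.

\medskip
\noindent\textit{Step 2: $a = 1$.} Suppose $a > 1$, and fix a relation \eqref{eq:relation} showing that $a$ is admissible. By minimality, $a = \max_j \deg r_j/(n-j)$. Thus $a = p/q$ is rational. Give $\mc{C}_i \partial^j$ the weight $i+aj$, and for $l \in \Z$ let $\mc{G}_l \subset A$ be the span of the terms of weight at most $l$.

Commutators lower the weight by at least one, so $\gr_{\mc{G}} A$ is commutative. It is generated over $\gr_{\mc{C}} R$ by the classes of $\partial^j \in \mc{G}_{\lceil aj \rceil}$ for $1 \leq j \leq q$. Hence it is Noetherian. Let $\zeta$ be the class of $\partial^q$, of degree $p$. If $r \in \mc{C}_i$, then $[r,\partial^q]$ has weight at most $i+p-a < i+p-1$. An element of weight less than $l$ has nilpotent class in degree $l$. Therefore
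\begin{equation}\label{eq:nilp}
\{g,\zeta\} \text{ is nilpotent for every } g \in \gr_{\mc{C}} R.
\end{equation}

Filter $Am$ by the $\mc{G}_l m$. Multiplying our relation by powers of $\partial$ gives
\[
\mc{G}_l m = \sum_{j<n} \mc{C}_{l - \lceil aj \rceil} \partial^j m.
\]
So this filtration is also good over $R$. Let $\mf{P}$ be a minimal prime of $\gr(Am)$, and let $\mf{p}$ be its preimage in $\gr_{\mc{C}} R$. By Gabber's theorem $\mf{P}$ is closed under the bracket, and hence so is $\mf{p}$. The variety $V(\mf{p})$ is therefore coisotropic in the leaf containing its generic point. It is also isotropic, because it lies in the singular support of the $R$-module $M$. Thus it is Lagrangian in that leaf. It follows that the derivations $\{g,-\}$ with $g \in \mf{p}$ span all $\K$-derivations of its function field $E$.

The graded domain $(\gr_{\mc{G}} A)/\mf{P}$ is a quotient of the cyclic module $\gr(Am)$, so it is finite over $(\gr_{\mc{C}} R)/\mf{p}$. Its fraction field $E'$ is thus finite over $E$. The derivations $\{g,-\}$ with $g \in \mf{p}$ preserve $\mf{P}$, and so they span the $\K$-derivations of $E'$. By \eqref{eq:nilp} they kill $\zeta$. Hence the image of $\zeta$ in $E'$ is algebraic over $\K$. Being homogeneous of positive degree, it is zero.

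This holds for every $\mf{P}$, so $\zeta$ is nilpotent on $\gr(Am)$. Thus $\partial^{ql} m \in \mc{G}_{pl-1} m$ for some $l$. In this relation each term $\mc{C}_i\partial^j m$ on the right has $i < a(ql-j)$. Some number smaller than $a$ is therefore admissible, a contradiction.
\end{proof}

\subsection{Restriction to the generic fibre}

Let $X$ be affine and $t \in \mc{O}(X)^W$ non-constant. Let $\K$ be an algebraic closure of $\kk(t)$, and put $X_\K = X \times_{\mathbb{A}^1} \operatorname{Spec} \K$. We are free to remove finitely many fibres of $t$, so we assume that $t$ is smooth on every fixed locus $X^\Gamma$.

Let $\H^t \subset \H$ be the centralizer of $t$. It is generated by $\mc{O}(X) \rtimes W$ and the Dunkl operators in the fibre directions, and $\gr \H^t = \mc{O}(T^*(X/\mathbb{A}^1)) \rtimes W$. The algebra $R = \K \o_{\kk[t]} \H^t$ is the Cherednik algebra of $X_\K$ for the restricted parameters.

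By averaging, choose an invariant $\partial \in \mc{P}_\omega$ with $\partial(t) = 1$. Then $\H = \bigoplus_j \H^t \partial^j$. The symbol of $\partial$ is central, so $[\partial,-]$ preserves the filtrations $\mc{F}$ and $\mc{C}$ on $\H^t$. It extends uniquely to a derivation $\delta$ of $R$. For each $\H$-module $M$, the space $M_\K = \K \o_{\kk[t]} M$ is an $R[\partial;\delta]$-module, and $M \mapsto M_\K$ is exact.

\begin{prop}\label{prop:fibre}
Let $M$ be a finitely generated $\H$-module.
\begin{enumerate}
\item[(i)] If $M$ is holonomic, then $M_\K$ is holonomic over $R$.
\item[(ii)] If $M_\K$ is holonomic over $R$, then every component of $\SS(M)$ on which $t$ is non-constant is isotropic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho \colon T^*X \to T^*(X/\mathbb{A}^1)$ be the projection. If $\gr M$ is finite over $\gr \H^t$, then $\rho$ is finite on $\SS(M)$, the module $M_\K$ is finitely generated, and
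\begin{equation}\label{eq:ssfibre}
\SS(M_\K) = \rho(\SS(M))_\K.
\end{equation}

Part (i). A conic isotropic variety lies in a finite union of conormal bundles of smooth locally closed subvarieties. After removing finitely many fibres, $t$ is smooth on each of these subvarieties. Then $\SS(M)$ meets the line bundle spanned by $dt$ only in the zero section, so $\gr M$ is finite over $\gr \H^t$. By \eqref{eq:ssfibre}, $\SS(M_\K)$ lies in a finite union of conormal bundles.

Part (ii). Apply Theorem~\ref{thm:order} to each of a finite set of generators of $M$, and apply a $\kk(t)$-linear retraction $\K \to \kk(t)$ to the resulting relations. After removing finitely many fibres, we obtain relations \eqref{eq:relation} with $r_j \in \mc{F}_{n-j} \H^t$. Filter $M$ by placing the generators in degree zero. Then $\gr M$ is finite over $\gr \H^t$.

Let $\Lambda$ be a component of $\SS(M)$ on which $t$ is non-constant. Write $\mc{L}(\Lambda) = T^*X_0$ and $d = \dim X_0$. By \eqref{eq:ssfibre}, $\rho(\Lambda)_\K$ is isotropic. It lies in the symplectic variety $T^*(X_0)_\K$, of dimension $2(d-1)$. Hence $\dim \Lambda - 1 \leq d-1$. Since $\Lambda$ is coisotropic in $T^*X_0$ by Lemma~\ref{lem:comm}, it is Lagrangian there.
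\end{proof}

\section{Length and open embeddings}

Both theorems of this section are proved by induction on $\dim X$, over all algebraically closed fields of characteristic zero at once. They are local, so we take $X$ affine. They are clear in dimension zero.

\subsection{Length}

The estimate for the annihilator in the next proof is in the spirit of Ginzburg's work on primitive ideals \cite{Gi}.

\begin{thm}\label{thm:length}
For all $(\omega,\bc)$, holonomic $\sH_{\omega,\bc}(X,W)$-modules have finite length.
\end{thm}

\begin{proof}
Suppose that $M = M_0 \supsetneq M_1 \supsetneq \cdots$ is an infinite chain, with $M$ holonomic. Each component $\Lambda$ of $\SS(M_i/M_{i+1})$ is Lagrangian in $\mc{L}(\Lambda)$. It is therefore a component of $\SS(M) \cap \mc{L}(\Lambda)$, and there are only finitely many possibilities for it. Discarding the start of the chain, we may assume that each $\Lambda$ that occurs does so infinitely often.

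Suppose that some such $\Lambda$ is not contained in a cotangent fibre. Choose an invariant function $t$ that is non-constant on $\Lambda$. Then the chain $(M_i)_\K$ has infinitely many strict inclusions. This contradicts Proposition~\ref{prop:fibre}(i) and the induction hypothesis. So all the $M/M_i$ are supported on one finite set.

Among the components that occur, choose $\Lambda \subset T^*_x X$ of maximal dimension $e$. Apply Section~\ref{sec:parallel} with $S = \{x\}$, so that $G = W_x$ and $\h = T_xX$. The modules $Q_i = (M/M_i)_S$ belong to $\mc{O}_\bc$ and have singular support of dimension at most $e$. The multiplicity of $\Lambda$ in $Q_i$ tends to infinity.

Take a projective generator of $\mc{O}_\bc$, and let $P$ be its largest quotient with singular support of dimension at most $e$. The annihilator $J \subset \H_\bc$ of $P$ kills every $Q_i$. Since $J$ is two-sided, the zero set $V$ of $\gr J \cap \kk[T^*\h]^G$ is the preimage of a union of leaves. So $V$ is a union of subspaces $T^*(\h^\Gamma)$. On the other hand, $J$ contains the annihilator of $P$ in $\kk[\h^*]^G$. This is a homogeneous ideal whose zero set in $\h^*$ has dimension at most $e$. Hence $\dim \h^\Gamma \leq e$ for each subspace occurring in $V$.

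Let $\Sigma$ be the union of the sets $\SS(M) \cap T^*X_0$, where $X_0$ runs over the components of fixed loci with $\dim X_0 \leq e$. Since $\SS(M)$ is isotropic, $\dim \Sigma \leq e$. The singular support of the finitely generated $\widehat{\A}$-module $Q = M_S/\widehat{\A} J M_S$ lies in the restriction of $\Sigma$ to the formal neighbourhood of $x$. Thus $\gr Q$ has finite length at the generic point of $\Lambda$. But $Q$ surjects onto every $Q_i$, a contradiction.
\end{proof}

\subsection{Open embeddings}

The second step below is Bernstein's $b$-function argument, which was adapted to Cherednik algebras in \cite[\S 6]{BET}.

\begin{thm}\label{thm:open}
For all $(\omega,\bc)$ and every $W$-stable open embedding $j \colon U \hookrightarrow X$, the functor $j_+$ preserves holonomic complexes.
\end{thm}

\begin{proof}
Using a \v{C}ech complex, we reduce to a single holonomic module $M$ on $U = (f \neq 0)$, with $f$ invariant. We must show that $M$ is holonomic as an $\H$-module.

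\medskip
\noindent\textit{Step 1: every finitely generated $\H$-submodule $N \subset M$ is holonomic.} Let $\Lambda$ be a component of $\SS(N)$. If it lies in a cotangent fibre, it is isotropic. Otherwise choose an invariant $t$ that is non-constant on $\Lambda$. By Proposition~\ref{prop:fibre}(i), $M_\K$ is holonomic on $U_\K$. By induction it is holonomic on $X_\K$, and hence so is its submodule $N_\K$. Proposition~\ref{prop:fibre}(ii) shows that $\Lambda$ is isotropic.

\medskip
\noindent\textit{Step 2: $M$ is finitely generated over $\H$.} Let $\mathbb{L}$ be an algebraic closure of $\kk(s)$. Let $M_{\mathbb{L}} f^s$ be the twist of $\mathbb{L} \o M$ by the automorphism $D_v \mapsto D_v + s\,v(f)/f$. This automorphism is the identity on symbols, so $M_{\mathbb{L}} f^s$ is holonomic on $U_{\mathbb{L}}$.

Let $m \in M$. By Step 1 over $\mathbb{L}$ and Theorem~\ref{thm:length}, the module $\H_{\mathbb{L}} m f^s$ has finite length. The chain $\H_{\mathbb{L}} f^l m f^s$ therefore stabilizes. Applying a $\kk(s)$-linear retraction $\mathbb{L} \to \kk(s)$ and clearing denominators, we find $l \geq 0$, $D \in \H[s]$ and $0 \neq b \in \kk[s]$ with
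\[
b(s) f^l m f^s = D(s) f^{l+1} m f^s.
\]
Specializing $s$ to negative integers gives $f^{-n-1} m \in \H f^{-n} m$ for $n \gg 0$. Now let $m$ run over a finite set of generators of $M$ over $\H[f^{-1}]$.
\end{proof}

\begin{cor}
Every irreducible holonomic module on $U$ extends to an irreducible holonomic module on $X$.
\end{cor}

\begin{proof}
The module $j_*M$ is holonomic, so it has an irreducible submodule. That submodule is not supported on $X \setminus U$, and so it restricts to $M$.
\end{proof}

Thus the two properties assumed in \cite[\S\S 6--9]{BET} hold for every $\bc$.

\section{Restriction to the strata}

In this section we describe holonomic and regular complexes in terms of $\dd$-modules.

We use the fact that inverse image, direct image and tensor product preserve holonomic complexes of twisted $\dd$-modules. The usual proofs reduce this to open embeddings, Kashiwara's equivalence and the singular support estimate for proper direct images. The last two do not depend on the twist, and the first is Theorem~\ref{thm:open} with $W = 1$.

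\subsection{Modules supported on a parallelizable subset}

Keep the notation of Section~\ref{sec:parallel}. For a complex $N$ of $\A$-modules, define complexes of $\dd_\omega(S)$-modules by
\[
i^\dagger N = \kk \o^L_{\kk[\h]} N, \qquad \Ko_\lambda(N) = R\Hom_{\H_\bc}(\Delta(\lambda),N) = \Hom_G(\wedge^\bullet \h^* \o \lambda, N).
\]
Here we use the Koszul resolution of $\Delta(\lambda)$. Up to a shift, $i^\dagger N$ is the direct sum of the $\Ko_\lambda(N)$, each with positive multiplicity. Number the irreducible $G$-modules $\lambda_1,\dots,\lambda_r$ so that $\bc_{\lambda_k} - \bc_{\lambda_l} \in \Z_{>0}$ implies $k > l$.

Part (i) below is the usual Euler element argument, and (ii) expresses the triangularity of standard modules \cite{GGOR}.

\begin{lem}\label{lem:local}
Let $N$ be a complex of $\A$-modules with cohomology supported on $S \times 0$.
\begin{enumerate}
\item[(i)] If $N$ is a module, then $\Ko_\lambda(N)$ is quasi-isomorphic to its subcomplex with terms $\Hom_G(\wedge^i \h^* \o \lambda, N_{\bc_\lambda - i})$.
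\item[(ii)] $N$ is an iterated extension of complexes $E_k \boxtimes \Delta(\lambda_k)$, one for each $k$. The $E_k$ lie in the thick subcategory generated by $i^\dagger N$.
\item[(iii)] $N$ is holonomic if and only if $i^\dagger N$ is holonomic.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i). The module $N$ is a union of objects of $\mc{O}_\bc$, so $N = \bigoplus N_a$. The formula $h \o u \mapsto h(\eu + i - \bc_\lambda) \o u$ defines an endomorphism of the Koszul resolution $\H_\bc \o_G (\wedge^i \h^* \o \lambda)$. It induces zero on $\Delta(\lambda)$, so it is null-homotopic. On $\Ko_\lambda(N)$ it acts invertibly on the sum of the other weight spaces. That sum is therefore acyclic.

Part (ii). By (i), $\Ko_{\lambda_k}(\Delta(\lambda_l))$ has finite-dimensional cohomology. It is zero for $k < l$, and equals $\kk$ for $k = l$. Put $N^1 = N$. Inductively, put $E_k = \Ko_{\lambda_k}(N^k)$ and let $N^{k+1}$ be the cone of the evaluation map $E_k \boxtimes \Delta(\lambda_k) \to N^k$. Then $\Ko_{\lambda_l}(N^{k+1}) = 0$ for $l \leq k$. Moreover, $i^\dagger N^{k+1}$ lies in the thick subcategory generated by $i^\dagger N^k$. Finally $N^{r+1} = 0$, since otherwise its lowest cohomology would contain a non-zero vector killed by $\h^*$.

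Part (iii). If $i^\dagger N$ is holonomic, then so is $N$, by (ii). Conversely, we may assume that $N$ is a holonomic module. Filter it using generators that lie in weight spaces. Then $\gr N = \bigoplus \gr N_a$ is finite over $\mc{O}(T^*S) \o \kk[\h^*]$, so each $\gr N_a$ is finite over $\mc{O}(T^*S)$. The variety $\SS(N) \subset T^*S \times \h^*$ is stable under dilation of $\h^*$. Its projection to $T^*S$ therefore equals its intersection with $T^*S \times 0$, and is isotropic. Hence each $N_a$ is holonomic, and (i) applies.
\end{proof}

\subsection{Connections}\label{sec:connections}

A one-form is \emph{logarithmic} if it is locally a linear combination of forms $du/u$ with $u$ a unit. A \emph{logarithmic twist} is a twist together with a $W$-stable atlas of trivializations that differ by logarithmic forms. Averaging provides invariant trivializations near each orbit. Such atlases pull back, and they define regular holonomic $\dd_\omega$-modules. Over $\C$, a flat connection on a trivial bundle with logarithmic coefficients is regular, since it has simple poles at infinity along every curve.

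From now on, words in square brackets give a second version of each statement. In that version $\kk = \C$ and the twist is logarithmic.

Let $\psi \colon T \to X$ be a morphism from a smooth connected affine variety, with image in a good open set $U$. No equivariance is assumed. Put $\dd_T = \dd_{\psi^*\omega}(T)$ and $\psi^*\H = \mc{O}(T) \o_{\mc{O}(U)} \H(U)$. Each $v \in \mc{P}_{\psi^*\omega}$ has an image $\psi_* v \in \psi^*\mc{P}_\omega$. By linearity, this gives an element $D_{\psi_* v} \in \psi^*\H$.

A \emph{connection} on $\psi^*\H$ is an action of $\dd_T$ that extends the action of $\mc{O}(T)$, commutes with right multiplication, and satisfies
\begin{equation}\label{eq:connection}
v \cdot (1 \o 1) = D_{\psi_* v} + \beta(v), \qquad \beta \in \Omega^1(T) \o \kk W.
\end{equation}
It is \emph{logarithmic} if the coefficients of $\beta$ are. This does not depend on the equations $f_Z$. Connections pull back along morphisms $T' \to T$.

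Let $i_S$ be the inclusion of a parallelizable subset. A splitting gives
\[
i_S^*\H = (\dd_\omega(S) \o \H_\bc/\h^*\H_\bc) \o_{\A} \epsilon\widehat{\H},
\]
and hence an action of $\dd_\omega(S)$ commuting with $G$. We call it a \emph{standard connection}; compare \cite{BE,Wi}. For $Z \supset S$, write $f_Z = u_Z \alpha_Z$, with $\alpha_Z \in \h^*$ and $u_Z$ a formal unit. For all other $Z$, put $u_Z = f_Z$. The definition of the Dunkl operators shows that \eqref{eq:connection} holds with
\begin{equation}\label{eq:standard}
\beta = -\sum_{(w,Z)} \bc'(w,Z)\, d\log(u_Z|_S)\,(w-1).
\end{equation}
So standard connections are logarithmic.

\begin{lem}\label{lem:compare}
Suppose that $\psi = i_S \circ \psi'$. Equip $\psi^*\H$ with any [logarithmic] connection, and $i_S^*\H$ with a standard one. Then there is a [regular] integrable connection $\mc{V}$ on $T$ such that $\psi^*\H$ is a bimodule direct summand of $\mc{V} \o_{\mc{O}(T)} \psi'^*(i_S^*\H)$.
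\end{lem}

\begin{proof}
Let $\nabla$ be the given connection and $\nabla^0$ the pull-back of the standard one. The difference $\nabla_v - \nabla^0_v$ commutes with $\mc{O}(T)$ and with $\H$. It sends $1 \o 1$ to $\theta(v)$, for a [logarithmic] form $\theta = \sum \theta_w w$. The identity $\psi^*(f)(1 \o 1) = (1 \o 1)f$ gives $\theta_w \psi^*(f - w(f)) = 0$ for all $f$. Hence $\theta_w = 0$ unless $w \in G$, and $\nabla - \nabla^0$ is left multiplication by $\theta$.

Since $\nabla^0$ commutes with $G$, we get $d\theta + \theta \wedge \theta = 0$. Take $\mc{V} = (\mc{O}(T) \o \kk G, d + \theta)$, on which $G$ acts by right multiplication. Then $(\psi^*\H,\nabla)$ is the module of $G$-coinvariants of $\mc{V} \o (\psi^*\H,\nabla^0)$.
\end{proof}

Fix a connection on $\psi^*\H$. For a complex $M$ of left $\sH$-modules and a complex $E$ of right $\dd_T$-modules, put
\[
\psi^\dagger M = \psi^*\H \o^L_{\H(U)} M(U), \qquad \psi_\dagger E = j_+(E \o^L_{\dd_T} \psi^*\H),
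\]
where $j \colon U \hookrightarrow X$. For $\iota \colon T' \to T$ we have $(\psi\iota)^\dagger = L\iota^* \psi^\dagger$ and $(\psi\iota)_\dagger = \psi_\dagger \iota_+$. For a standard connection, $i_S^\dagger M = i^\dagger M_S$.

\begin{defn}\label{defn:regular}
A holonomic complex $M$ is \emph{regular} if every stratum is covered by parallelizable open subsets $S$ such that $i_S^\dagger M$ has regular holonomic cohomology for a standard connection.
\end{defn}

For modules, this is the definition of \cite[\S 7.4]{BET}, with the connection on the restriction made explicit. By Lemma~\ref{lem:compare}, the splitting does not matter. Regular complexes form a thick subcategory.

\begin{remark}\label{rem:sides}
For right modules we make the mirror image definition. The isomorphism between $\sH^{\mathrm{op}}$ and a Cherednik algebra in \cite[Lemma~4.1]{Th} is locally transposition with respect to a volume form, followed by conjugation by a product of powers of the $f_Z$. On the factor $\dd_\omega(S) \subset \A$ it induces, along $S$, transposition followed by the addition of a logarithmic form. So it matches the two notions of regularity. In the same way, tensoring by an equivariant line bundle preserves regularity.
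\end{remark}

\subsection{Two criteria}

The first criterion will be used for pull-back, and the second for push-forward.

\begin{prop}\label{prop:test}
For a complex $M$ of left $\sH$-modules, the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is [regular] holonomic.
\item[(b)] $X$ is covered by finitely many parallelizable subsets $S$ such that $i_S^\dagger M$ is [regular] holonomic for a standard connection.
\item[(c)] $\psi^\dagger M$ is [regular] holonomic for every $\psi$ and every [logarithmic] connection.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). In the regular case, (b) holds by definition. In general, $R\Gamma_{WS}(M|_U)$ is holonomic by Theorem~\ref{thm:open}, and it has the same image under $i_S^\dagger$ as $M$. So (b) follows from Lemma~\ref{lem:local}(iii).

Assume (b). Stratify $T$ by smooth connected affine subvarieties $\iota \colon T' \hookrightarrow T$, each mapping into one of the given $S$. By Lemma~\ref{lem:compare}, $L\iota^*\psi^\dagger M$ is a summand of $\mc{V} \o L\psi'^* i_S^\dagger M$, and so it is [regular] holonomic. The complex $\psi^\dagger M$ is an iterated extension of shifts of the direct images of these restrictions. This gives (c).

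Assume (c). It suffices to show that $M$ is holonomic. We use Noetherian induction on a $W$-stable closed set $Y$ containing its support. Choose a parallelizable $S$, open in $Y$, and a good $U$ with $Y \cap U = WS$. By Lemma~\ref{lem:local}(iii), $M|_U$ is holonomic. By Theorem~\ref{thm:open}, so is $j_+(M|_U)$. Consider the remaining term $R\Gamma_{Y \setminus U} M$ of \eqref{eq:triangle}. Its restrictions to subvarieties of $U$ vanish, and its restrictions to subvarieties of $X \setminus U$ agree with those of $M$. So it satisfies (b), hence (c), and it is holonomic by induction.
\end{proof}

In particular, $j_+$ and $R\Gamma_Y$ preserve regular complexes, by (b).

\begin{prop}\label{prop:generate}
The [regular] holonomic complexes of right $\sH$-modules form the thick subcategory generated by the complexes $\psi_\dagger E$, where $E$ is [regular] holonomic and the connection is [logarithmic]. It is enough to use those $\psi$ whose image lies in a member of a given $W$-stable open cover.
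\end{prop}

\begin{proof}
We use the mirror images of the preceding results. As in the last proof, a [regular] holonomic complex is an iterated extension of complexes $j_+M$. Here $M$ is [regular] holonomic on a good open set $U$, which may be taken small, and is supported on $WS$. By \eqref{eq:summand} and Lemma~\ref{lem:local}(ii), $M$ lies in the thick subcategory generated by complexes $\Ind(E \boxtimes \Delta(\lambda))$ with $E$ [regular] holonomic. Each of these is a summand of
\[
\Ind(E \boxtimes \H_\bc/\h^*\H_\bc) = E \o^L_{\dd_\omega(S)} i_S^*\H.
\]
So $j_+M$ lies in the thick subcategory generated by the $(i_S)_\dagger E$.

Conversely, consider $\psi_\dagger E$. Stratifying $T$, we may assume that $\psi = i_S \circ \psi'$. By Lemma~\ref{lem:compare}, $\psi_\dagger E$ is a summand of $(i_S)_\dagger E'$, where $E' = \psi'_+(E \o \mc{V})$ is [regular] holonomic. We have $(i_S)_\dagger E' = j_+ \Ind N$ with $N = E' \boxtimes \H_\bc/\h^*\H_\bc$. This is holonomic by Theorem~\ref{thm:open}.

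For regularity, it suffices by Proposition~\ref{prop:test}(b) to check the restriction to $S$. By \eqref{eq:free}, $(\Ind N)_S$ is a direct sum of twists of $N$ by elements of $W$ that preserve $S$. By Lemma~\ref{lem:local}(i), $i^\dagger N$ is a finite sum of shifts of $E'$. Twisting by such an element replaces one splitting by another. By the proof of Lemma~\ref{lem:compare}, this does not affect regularity.
\end{proof}

\section{Preservation of holonomicity}

In this section we apply the two criteria to melys morphisms.

\subsection{Transfer structures}

Let $\varphi \colon Y \to X$ be $\bc$-melys, and let $\bc(w,Z) \neq 0$. On a component of $Y$ that does not map into $Z$, the divisor $\varphi^*Z$ is a sum of reflection hypersurfaces $Z'$ for $w$, with multiplicities $r_{Z'}$. As in \cite[\S 3]{BET}, define $\varphi^*\bc$ by $(\varphi^*\bc)'(w,Z') = r_{Z'}\bc'(w,Z)$, and by zero on all other reflections. Write $\sH_X = \sH_{\omega,\bc}(X,W)$ and $\sH_Y = \sH_{\varphi^*\omega,\varphi^*\bc}(Y,W)$.

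\begin{defn}\label{defn:transfer}
A \emph{transfer structure} is an action of $\sH_Y$ on $\varphi^*\sH_X$ that extends the action of $\mc{O}_Y \rtimes W$, commutes with right multiplication, and locally satisfies
\[
D_v \cdot (1 \o 1) = D_{\varphi_* v} + \beta(v), \qquad \beta \in \Omega^1_Y \o \kk W.
\]
It is \emph{logarithmic} if the coefficients of $\beta$ are.
\end{defn}

Any action given by the formula in the proof of \cite[Theorem~3.4]{BET} has this form. The next lemma is a variant of that construction.

\begin{lem}\label{lem:transfer}
Consider the pairs $(Y_0,Z)$, where $Y_0$ is a component of $Y$, $\varphi(Y_0) \subset Z$, and $\bc(w,Z) \neq 0$ for some $w$. An equivariant family of [logarithmic] flat connections on the line bundles $\varphi^*\mc{O}(-Z)|_{Y_0}$ determines a [logarithmic] transfer structure.

In particular, logarithmic transfer structures always exist locally on $Y/W$, and there is a canonical one if there are no such pairs.
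\end{lem}

\begin{proof}
Work over good open sets. For a pair $(Y_0,Z)$ as above, let $\theta_Z$ be the connection form in the frame $f_Z$. For the other $Z$ with $\bc(w,Z) \neq 0$, put $\theta_Z = d\log \varphi^*f_Z$ on $Y_0$. The expression
\[
D_{\varphi_* v} - \sum_{(w,Z)} \bc'(w,Z)\,\theta_Z(v)(w-1)
\]
is independent of the $f_Z$, and hence equivariant. We take it as the value of $v \cdot (1 \o 1)$.

A dense open subset of $Y_0$ maps into a parallelizable set. On it, by \eqref{eq:standard}, our expression differs from the pull-back of a standard connection by a closed form. This form takes values in $\kk K$, where $K$ is generated by the $w$ with $\varphi(Y_0) \subset Z$ and $\bc(w,Z) \neq 0$. The melys condition says that $K$ fixes $Y_0$ pointwise. By equivariance, the form takes values in the centre of $\kk K$. So we obtain a flat connection generically.

Since $\varphi^*\sH_X$ is locally free over $\mc{O}_Y$, this gives an action of $\dd_{\varphi^*\omega} \rtimes W$ away from the poles of the $\theta_Z$. By the definition of $\varphi^*\bc$, these poles cancel in $D_v \cdot (1 \o 1)$, leaving a regular [logarithmic] form $\beta$. Since $[D_v,\mc{O}_Y] \subset \mc{O}_Y \rtimes W$, the algebra $\sH_Y$ preserves $\varphi^*\sH_X$.

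Locally, an equivariant family is obtained by averaging the connections for which the $f_Z$ are horizontal.
\end{proof}

\begin{example}\label{ex:obstruction}
Some global condition is needed, so \cite[Theorem~3.4]{BET} should be read locally on $Y$. Let $X$ be the total space of a line bundle $L$ of non-zero degree on $Y = \mathbb{P}^1$. Let $\Z/2\Z$ act on the fibres by $\pm 1$, and take $\omega = 0$ and $\bc = 1/2$. For a fibre coordinate $x$ we have $D_{\partial_x}(x) = 1 - 2\bc = 0$. So the ideal of the zero section is a submodule of $\mc{O}_X$. Its pull-back to $Y$ is $L^{-1}$, which admits no connection.
\end{example}

\subsection{The main result}

Given a transfer structure, a complex $M$ of left modules on $X$, and a complex $N$ of right modules on $Y$, put
\[
\varphi^! M = \varphi^*\sH_X \o^L_{\varphi^{-1}\sH_X} \varphi^{-1} M\,[\dim Y - \dim X], \qquad \varphi_+ N = R\varphi_*(N \o^L_{\sH_Y} \varphi^*\sH_X).
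\]
The functors on the other side are obtained by passing to opposite algebras and tensoring with canonical bundles. These operations preserve holonomicity and, by Remark~\ref{rem:sides}, regularity. Conjugating $\varphi^!$ and $\varphi_+$ by $\D$ gives $\varphi^+$ and $\varphi_!$.

\begin{thm}\label{thm:main}
Let $(\omega,\bc)$ be arbitrary and let $\varphi$ be a $\bc$-melys morphism with a [logarithmic] transfer structure. Then $\varphi^!$ and $\varphi_+$ preserve [regular] holonomic complexes.
\end{thm}

\begin{proof}
Let $\psi \colon T \to Y$ carry a [logarithmic] connection. Assume that its image lies in a good open set that $\varphi$ maps into a good open set of $X$. Both $\sH_Y$ and $\varphi^*\sH_X$ are flat over $\mc{O}_Y$. On sections over these open sets we therefore have
\[
\psi^*\H_Y \o^L_{\H_Y} \varphi^*\H_X = (\varphi\psi)^*\H_X.
\]
Combining \eqref{eq:connection} with Definition~\ref{defn:transfer} shows that the induced action of $\dd_T$ is a [logarithmic] connection. Associativity of the tensor product and the projection formula give
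\[
\psi^\dagger \varphi^! \cong (\varphi\psi)^\dagger [\dim Y - \dim X], \qquad \varphi_+ \psi_\dagger \cong (\varphi\psi)_\dagger.
\]
The claim for $\varphi^!$ now follows from Proposition~\ref{prop:test}, using (c) on $X$ and (b) on $Y$. The claim for $\varphi_+$ follows from Proposition~\ref{prop:generate}.
\end{proof}

\begin{cor}
For all $(\omega,\bc)$ and all holonomic modules $M$ and $N$, the groups $\Ext^i_{\sH}(M,N)$ are finite-dimensional.
\end{cor}

\begin{proof}
Up to a shift, $R\Hom(M,N) = R\Gamma(\D M \o^L_{\sH} N)$. By Proposition~\ref{prop:generate} we may replace $\D M$ by $\psi_\dagger E$. We then get $E \o^L_{\dd_T} \psi^\dagger N$. This is the de Rham cohomology of the untwisted complex $E \o^L_{\mc{O}(T)} \psi^\dagger N$, which is holonomic by Proposition~\ref{prop:test}.
\end{proof}

\section{Regular holonomic modules}

In this section $\kk = \C$ and the twist is logarithmic. Two things remain to be shown: that $\D$ preserves regular complexes, and that a complex is regular exactly when its cohomology is. The statement about composition factors below appears, for modules, in \cite[\S 7.4]{BET}. We give a full proof, since the long exact sequence used there yields only one implication.

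\subsection{A closed stratum}

Let $\St$ be a closed stratum, with open complement $j \colon X \setminus \St \hookrightarrow X$. By Theorem~\ref{thm:open}, the functor $j_! = \D j_+ \D$ is defined on holonomic complexes. It is left adjoint to $j^!$.

\begin{lem}\label{lem:stratum}
Let $M$ be a regular complex supported on $\St$. Then $\D M$ is regular, and so is every subquotient of the cohomology of $M$.
\end{lem}

\begin{proof}
The claims are local, so assume that $\St = WS$ with $S$ parallelizable. By Lemma~\ref{lem:local}(ii), $M_S$ is an iterated extension of complexes $E_k \boxtimes \Delta(\lambda_k)$ with $E_k$ regular.

The Koszul resolution shows that the dual of a standard module is a standard module. So the dual of $\Ind(E_k \boxtimes \Delta(\lambda_k))$ has the form $\Ind(\D E_k \boxtimes \Delta(\mu))$. This is regular by Proposition~\ref{prop:generate}. The first claim follows from \eqref{eq:summand}.

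Each weight space of the cohomology of $M_S$ is a regular holonomic $\dd_\omega(S)$-module. This property passes to subquotients, and it implies regularity by Lemma~\ref{lem:local}(i).
\end{proof}

\begin{prop}\label{prop:shriek}
If $M$ is a regular complex, then the cone $Q$ of $j_! j^! M \to M$ is regular.
\end{prop}

\begin{proof}
We work with right modules, in an affine neighbourhood of a point $x \in \St$.

\medskip
\noindent\textit{Step 1: reduction to a reflection group.} Let $G \subset W_x$ be generated by the elements that act as reflections on $\mf{t} = T_xX$. Choose a $W_x$-stable affine neighbourhood $V$ of $x$, with a $W_x$-equivariant \'etale map $\chi \colon (V,x) \to (\mf{t},0)$. Shrink $V$ so that:
\begin{itemize}
\item the twist has an invariant trivialization belonging to its atlas;
\item $W_y = (W_x)_{\chi(y)}$ for all $y \in V$;
\item all fixed loci in $V$ are connected.
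\end{itemize}

Put $\H' = \H_\bc(V,G)$. The modules $\H \o_{\mc{O}(X)} \mc{O}(V)$ and $\mc{O}(V) \o_{\mc{O}(X)} \H$ are free over $\H'$ on coset representatives of $G$ in $W$. They are dual bimodules, the pairing being multiplication followed by projection to the $G$-component. Hence the restriction functor $- \o_{\mc{O}(X)} \mc{O}(V)$ to $\H'$-modules commutes with $\D$. It commutes with $j_+$, and so with $j_!$. It does not change restrictions to parallelizable subsets of $V$.

By Proposition~\ref{prop:test}, we may therefore replace $(X,W)$ by $(V,G)$ and $\St$ by $Y = \St \cap V$. Now $Y$ is closed in $S = X^W$, and $S$ is parallelizable, with a splitting given by $\chi$. By Chevalley's theorem $B = X/W$ is smooth, and $\pi \colon X \to B$ is finite and flat. The map $\pi i_S$ is a closed embedding, and $Y = \pi^{-1}(\pi(Y))$.

\medskip
\noindent\textit{Step 2: a functor to $\dd$-modules.} Take the $f_Z$ to be pull-backs of linear forms. For $\lambda \in \Irr W$, let $P_\lambda = \mc{O}(X) \o \lambda$ be the left $\H$-module in which every $D_v$, for $v$ a vector field, kills $1 \o \lambda$. This is the pull-back along $\chi$ of the usual Verma module on $\mf{t}$. For any logarithmic connection, \eqref{eq:connection} shows that $\psi^\dagger P_\lambda = (\mc{O}(T) \o \lambda, d + \beta)$. This is regular.

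The algebra $\H$ acts on $P_\lambda$ by differential operators over $\mc{O}(B)$. By composition, it acts on the space $\mc{B}_\lambda = P_\lambda \o_{\mc{O}(B)} \dd(B)$ of differential operators from $\mc{O}(B)$ to $P_\lambda$. Explicitly,
\[
D_v(p \o d) = D_v p \o d + p \o \pi_*(v) d.
\]
Define $\Phi_\lambda(M) = M \o^L_{\H} \mc{B}_\lambda$, a complex of right $\dd(B)$-modules.

The module $\mc{B}_\lambda$ is flat over $\mc{O}(X)$. The displayed formula identifies $\psi^*\H \o_{\H} \mc{B}_\lambda$ with $\psi^\dagger P_\lambda \o_{\mc{O}(T)} \dd_{T \to B}$. Hence
\begin{equation}\label{eq:Phi}
\Phi_\lambda(\psi_\dagger E) \cong (\pi\psi)_+(E \o_{\mc{O}(T)} \psi^\dagger P_\lambda).
\end{equation}
By Proposition~\ref{prop:generate}, $\Phi_\lambda$ sends holonomic complexes to holonomic ones, and regular complexes to regular ones.

\medskip
\noindent\textit{Step 3: $\Phi_\lambda(Q)$ is regular.} The functor $\Phi_\lambda$ commutes with localization on $B$, so $\Phi_\lambda(Q)$ is supported on $\pi(Y)$. It has the exact right adjoint $N \mapsto \Hom_{\mc{O}(B)}(P_\lambda,N)$. This adjoint takes complexes supported on $\pi(Y)$ to complexes supported on $Y$.

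If $N'$ is any complex supported on $Y$, then up to a shift
\[
R\Hom(j_!j^!M,N') = N' \o^L_{\H} j_+ \D j^!M = 0.
\]
The vanishing is seen by computing $j_+$ with a \v{C}ech complex. By adjunction, $\Phi_\lambda(j_!j^!M)$ has no non-zero morphisms to complexes supported on $\pi(Y)$.

Let $j'$ be the embedding of $B \setminus \pi(Y)$. These two orthogonality and support properties identify the triangle
\[
\Phi_\lambda(j_!j^!M) \to \Phi_\lambda(M) \to \Phi_\lambda(Q) \to
\]
with the canonical triangle whose first term is $j'_! j'^! \Phi_\lambda(M)$. The complex $\Phi_\lambda(M)$ is regular by Step 2, and $j'_!$ preserves regular $\dd$-modules. So $\Phi_\lambda(Q)$ is regular.

\medskip
\noindent\textit{Step 4: $Q$ is regular.} By Lemma~\ref{lem:local}(ii), $Q$ is an iterated extension of complexes $E_k \boxtimes \Delta(\lambda_k)$, one for each irreducible $W$-module. The $k$-th of these is the summand of $(i_S)_\dagger E_k$ cut out by a primitive idempotent $e_k \in \C W$.

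For our splitting, $i_S^\dagger P_\lambda$ is $\mc{O}(S) \o \lambda$ with the trivial connection. By \eqref{eq:Phi},
\[
\Phi_\lambda(E_k \boxtimes \Delta(\lambda_k)) \cong (\pi i_S)_+ E_k \o e_k\lambda.
\]
Given $k$, choose $\lambda$ with $e_k \lambda \neq 0$. The other terms of the extension then contribute nothing, and $\Phi_\lambda(Q) \cong (\pi i_S)_+ E_k$. By Step 3 and Kashiwara's equivalence, $E_k$ is regular. Hence $Q$ is regular.
\end{proof}

\subsection{Preservation of regularity}

The proof of (ii) below follows the gluing of $t$-structures in \cite[\S 1.4]{BBD}.

\begin{thm}\label{thm:regular}
Let $\kk = \C$, let the twist be logarithmic, and let $\bc$ be arbitrary.
\begin{enumerate}
\item[(i)] The duality $\D$ preserves regular complexes.
\item[(ii)] A holonomic complex is regular if and only if every composition factor of its cohomology is regular.
\item[(iii)] Let $\varphi$ be $\bc$-melys, with a logarithmic transfer structure. Then $\varphi^!$, $\varphi_+$, $\varphi^+$, $\varphi_!$ and $\D$ preserve complexes with regular holonomic cohomology.
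\end{enumerate}
\end{thm}

\begin{proof}
We prove (i) and (ii) by induction on the number of strata. Choose a closed stratum $\St$, with open complement $j$.

Part (i). Let $M$ be regular. Dualizing the triangle of Proposition~\ref{prop:shriek} gives
\[
\D Q \to \D M \to j_+ \D j^! M \to.
\]
The first term is regular by that proposition and Lemma~\ref{lem:stratum}. The last is regular by induction.

Part (ii). Let $\mc{R}$ be the thick subcategory of holonomic complexes whose cohomology has regular composition factors. By Theorem~\ref{thm:length}, its objects are regular. Conversely, let $M$ be regular. The complex $R\Gamma_\St M$ lies in $\mc{R}$ by Lemma~\ref{lem:stratum}. By \eqref{eq:triangle} and induction, it suffices to show that $j_+L \in \mc{R}$ for each irreducible regular module $L$ on $X \setminus \St$.

Let $Q$ be the cone of $j_!L \to j_+L$. It lies in $\mc{R}$, by Proposition~\ref{prop:shriek} applied to $j_+L$ and by Lemma~\ref{lem:stratum}. By adjunction, $j_!L$ lies in degrees $\leq 0$ and $j_+L$ in degrees $\geq 0$. The image $L'$ of $H^0(j_!L) \to H^0(j_+L)$ restricts to $L$ and has no non-zero submodule or quotient supported on $\St$. So it is irreducible.

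The long exact sequence shows that the cone of $L' \to j_+L$ has cohomology $H^i(Q)$ in degrees $i \geq 0$, and none elsewhere. This cone therefore lies in $\mc{R}$, and in particular is regular. As $j_+L$ is regular, so is $L'$. Being irreducible, $L'$ lies in $\mc{R}$. Hence $j_+L \in \mc{R}$.

Part (iii). By (ii), a complex is regular if and only if its cohomology modules are. Now combine (i) with Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GGOR}

\bibitem[ACG]{ACG} A.~Assi, F.~J.~Castro-Jim\'enez and M.~Granger, \emph{The Gr\"obner fan of an $A_n$-module}, J. Pure Appl. Algebra \textbf{150} (2000), 27--39.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BET]{BET} G.~Bellamy, P.~Etingof and D.~Thompson, \emph{Pull-back and push-forward functors for holonomic modules over Cherednik algebras}, arXiv:2402.18210 (revised version).

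\bibitem[BE]{BE} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. \textbf{14} (2009), 397--425.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Et]{Et} P.~Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. \textbf{17} (2017), 635--666.

\bibitem[Ga]{Ga} O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{On primitive ideals}, Selecta Math. \textbf{9} (2003), 379--407.

\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, \emph{On the category $\mathcal{O}$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003), 617--651.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Mathematics 236, Birkh\"auser, 2008.

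\bibitem[La]{La} Y.~Laurent, \emph{Polyg\^one de Newton et $b$-fonctions pour les modules microdiff\'erentiels}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 391--441.

\bibitem[Lo]{Lo} I.~Losev, \emph{Bernstein inequality and holonomic modules}, Adv. Math. \textbf{308} (2017), 941--963; arXiv:1501.01260.

\bibitem[Th]{Th} D.~Thompson, \emph{Holonomic modules over Cherednik algebras, I}, J. Algebra \textbf{493} (2018), 150--170.

\bibitem[Wi]{Wi} S.~Wilcox, \emph{Supports of representations of the rational Cherednik algebra of type A}, arXiv:1012.2585.

\end{thebibliography}

\end{document}
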